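# Constructing all finitary higher inductive-inductive types using non-recursive HITs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Doorn constructed the propositional truncation from non-recursive higher inductive types, as a first step towards reducing recursive HITs to non-recursive ones. We carry out this reduction for all finitary higher inductive-inductive types, and more generally for those whose arities are sequentially compact. The construction takes place in univalent type theory with natural numbers and graph quotients. It needs no truncation hypothesis and no bound on the dimension of the constructors. It preserves the universe level and gives induction into every universe.

## 1. Introduction

### Previous results

Van Doorn [vD16] constructed the propositional truncation from the natural numbers and one non-recursive HIT, the graph quotient. He asked whether the method extends to other recursive HITs. The best results since then fall into three groups.

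* **Particular constructions.** Kraus [Kr16] generalized van Doorn's argument. Rijke [Ri17] constructed images and all $n$-truncations, and Brunerie [Br19] treated the James construction. The theorem of Sojakova, van Doorn and Rijke on sequential colimits [SDR20] yields localizations at maps between sequentially compact types; see [vD18, Ri18].
* **Truncated schemes.** Van der Weide and Geuvers [WG19] constructed finitary set-truncated HITs from set quotients. Veltri and van der Weide [VW21] constructed finitary 1-truncated HITs from groupoid quotients. Both schemes have a single sort.
* **Schemes assuming uniqueness of identity proofs (UIP).** Under this assumption, finitary inductive-inductive types reduce to inductive types [KKL20], and finitary quotient inductive-inductive types reduce to one recursive such type [KKA19]. Infinitary quotient inductive types can be constructed using a weak choice principle [FPS22]. Without UIP, Hugunin [Hu19] constructed particular inductive-inductive types in cubical type theory.

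Kaposi and Kovács [KK20] gave a general definition of higher inductive-inductive types (HIITs). It allows sorts indexed over other sorts, recursive path constructors of any dimension, paths as arguments, paths between sorts, and free use of path induction in constructor types. They left open the existence of initial algebras and the construction of categories of algebras.

### What is new

> **Main theorem** (stated precisely as Theorem 3.3). In univalent type theory with natural numbers and graph quotients, every HIIT signature with sequentially compact arities has a homotopy-initial algebra satisfying the induction principle. Its sorts lie in the same universe as its parameters. This includes every finitary signature of Kaposi and Kovács.

Thus we remove both the truncation hypothesis and the single-sort restriction of [WG19, VW21], and we need no UIP. The propositional truncation, with its judgmental computation rule, is a special case (Section 7).

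Unlike van Doorn's proof, ours uses univalence and not only function extensionality. The computation rules for general constructors are propositional. We do not treat non-compact arities, as in the Cauchy reals; without univalence there is a known obstruction to such a reduction [LS20]. The proofs have not been machine-checked.

### The method

One would like to run the small object argument in the category of algebras. The obstacle is coherence: homomorphisms preserve constructors only up to paths, and each new declaration demands more coherence from the earlier ones.

We work instead with categories whose composition is *judgmentally* associative. They are built by two operations, adding a sort and localizing, and they have colimits (Section 4). We then prove a Yoneda lemma saying that every *definable* map between representables is a precomposition (Section 5). This turns arbitrary path algebra in a signature into arrows of such a category. Each constructor can then be replaced by its graph (Section 6).

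Several ideas are borrowed. Replacing operations by graphs is familiar from Makkai's FOLDS [Ma95]. The small object argument with codiagonals is classical [Bo77]. Our translations are variants of parametricity [BJP12] and of Shulman's inverse diagram models [Sh15]. Our auxiliary language resembles Isaev's indexed type theories [Is21]. The view of HITs as initial models of limit theories appears, for $(\infty,1)$-categories, in [Ue24].

## 2. Signatures

### 2.1 The base theory

Let $\mathsf T$ be intensional Martin-Löf type theory with $0,1,+,\Sigma,\Pi,=,\mathbb N$, with judgmental $\eta$ for $1,\Sigma,\Pi$, and with a cumulative hierarchy of univalent universes closed under graph quotients.

The *graph quotient* of $E:I\to I\to\mathcal U$ has a point $\iota(i)$ for each $i:I$ and a path $\iota(i)=\iota(j)$ for each $e:E(i,j)$. Its eliminator computes judgmentally on points and propositionally on paths. Graph quotients give colimits of all diagrams of types indexed by graphs. We fix a universe $\mathcal U$, and define $\mathrm{isEquiv}$ by contractibility of fibres.

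We use two published results.

**(S1)** [SDR20] Sequential colimits commute with $\Sigma$-types, identity types and fibres. In particular, given a map of sequences $\tau:S\to S'$ and $y:S'_n$, the fibre of $\operatorname{colim}\tau$ over the image of $y$ is the colimit over $m$ of the fibres of $\tau_{n+m}$ over the images of $y$. Consequently sequential colimits commute with pullbacks.

**(S2)** [Kr16] The colimit of a sequence of weakly constant maps is a proposition. Here $f$ is weakly constant if $\prod_{x,y}f(x)=f(y)$.

A type $Z:\mathcal U$ is *(sequentially) compact* if
$$\operatorname{colim}_n(Z\to S_n)\longrightarrow(Z\to\operatorname{colim}_nS_n)$$
is an equivalence for every sequence $S$ in $\mathcal U$. Dependent products over a compact $Z$ also commute with sequential colimits. Indeed, $\prod_zS_n(z)$ is the fibre of $(Z\to\sum_zS_n(z))\to(Z\to Z)$ over the identity, and (S1) applies.

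### 2.2 An auxiliary language

We need to keep track of which terms depend on an unspecified algebra. The language $\mathsf L$ has two kinds of types and variables, *base* and *upper*. A context has the form $\Phi\mid\Xi$, where $\Phi$ is a context of $\mathsf T$ and $\Xi$ lists upper variables. Base types and terms are those of $\mathsf T$ in context $\Phi$. **They never depend on upper variables.**

The upper level has the following structure.

1. The type formers $1,\Sigma,\Pi,=$, with the same rules as in $\mathsf T$.
2. Products $\prod_{p:P}B$ of upper types over any base type $P$, with $\beta$ and $\eta$. We call these *base products*.
3. A universe $V$, closed under $1,\Sigma,=$ and under base products over types $P:\mathcal U$. Its elements are called *small types*, and we suppress decoding.
4. The eliminators for the base types $0,+,=,\mathbb N$ and graph quotients, with upper motives and the usual computation rules.
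5. Function extensionality for both kinds of product, in the form "a product of contractible types is contractible".
6. Univalence of $V$, in the form "$\sum_{b:V}(a\simeq b)$ is contractible".

For any universe $\mathcal U'\supseteq\mathcal U$, forgetting the distinction between the two levels and putting $V:=\mathcal U'$ interprets $\mathsf L$ in $\mathsf T$. We call this *erasure*. So $\mathsf L$ is only a way of organizing proofs in $\mathsf T$, and is not an additional assumption.

The elementary theory of paths and equivalences [UF13] holds at the upper level with the usual proofs. By rules 4 and 5, so do the following facts.

* A product over a contractible base type is equivalent to its value at any point.
* A product over a graph quotient is equivalent to the type of dependent cocones.
* The limit of an $\mathbb N$-indexed tower of equivalences is equivalent to its first term.

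For a small type $b$, put
$$\mathrm{Uniq}(b):=\sum_{R:b\to V}\mathrm{isContr}\Big(\sum_{y:b}R(y)\Big).$$
By univalence and the characterization of identity systems [UF13, §5.8], the map $y\mapsto(y=-)$ is an equivalence
$$b\simeq\mathrm{Uniq}(b).\tag{G}$$

### 2.3 Compact signatures

A *compact signature*, over any base context, is a finite upper context whose entries have the following forms:
$$
\begin{aligned}
X&:\textstyle\prod_{p:P}(a\to V)&&\text{(sort)},\\
c&:\textstyle\prod_{p:P}\prod_{x:a}b&&\text{(constructor)},\\
q&:\textstyle\prod_{p:P}\prod_{x:a}(b=_Vb')&&\text{(path between sorts)}.
\end{aligned}
$$
Here $P:\mathcal U$ is an arbitrary base type. The small types $a,b,b'$ may depend on all variables in scope and must be *admissible*, meaning generated by the grammar
$$a::=\ 1\ \mid\ \textstyle\sum_{x:a}a'\ \mid\ t=_at'\ \mid\ \prod_{z:Z}a\ \mid\ X(p,t).$$
In this grammar $X$ is an earlier sort, $p$ is any base term, $t,t'$ are **arbitrary** well-typed upper terms, and $Z:\mathcal U$ is a base type with a proof of compactness. The signature is *finitary* if the clause $\prod_{z:Z}$ is not used.

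Path constructors are the constructors for which $b$ is an identity type. For example, omitting unit parameters, the propositional truncation of $A$ has the signature
$$X:V,\qquad\eta:A\to X,\qquad\varepsilon:\textstyle\prod_{(x,y):X\times X}x=y.$$

We write $\mathrm{Alg}$ for the iterated $\Sigma$-type of the entries of a signature.

## 3. Homomorphisms and induction principles

We define two translations of $\mathsf L$ into itself, **H** for homomorphisms and **S** for sections. Each replaces an upper variable $x:A$ by three *layers*
$$x^0:A^0\ \text{ (base)},\qquad x^1:A^1(x^0)\ \text{ (upper)},\qquad x^2:A^2(x^0,x^1)\ \text{ (upper)}.$$
Base types and terms are unchanged, so $\Phi\mid\Xi$ becomes $\Phi,\Xi^0\mid\Xi^1,\Xi^2$.

Layer 0 is erasure with $V:=\mathcal U$. Layer 1 of **H** is the identity translation, so there $A^1(x^0)$ is just $A$.

Layer 1 of **S**, and layer 2 of both translations, are given by the clauses below. We write $\bullet$ for the layer being defined and a bar for the list of lower layers.
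$$
\begin{aligned}
1^\bullet(\bar z)&:=1,\\
\big(\textstyle\sum_{x:A}B\big)^\bullet(\bar z)&:=\textstyle\sum_{x^\bullet:A^\bullet(\bar x)}B^\bullet(\overline{\mathrm{pr}_2z}),\quad\text{where }\bar x:=\overline{\mathrm{pr}_1z},\\
\big(\textstyle\prod_{x:A}B\big)^\bullet(\bar z)&:=\textstyle\prod_{\bar x}\prod_{x^\bullet:A^\bullet(\bar x)}B^\bullet(\overline{z\,x}),\\
\big(\textstyle\prod_{p:P}B\big)^\bullet(\bar z)&:=\textstyle\prod_{p:P}B^\bullet(\overline{z\,p})\quad\text{for a base type }P,\\
(t=u)^\bullet(\bar z)&:=(\bar z_*t^\bullet=u^\bullet).
\end{aligned}
$$
The transport $\bar z_*$ is defined by successive path induction on the entries of $\bar z$.

For the universe, put $V^1(a^0):=(a^0\to V)$ in **S**. In both translations put
$$V^2(a^0,a^1):=\prod_{x^0:a^0}\mathrm{Uniq}(a^1(x^0)).$$
Decoding takes the underlying family. Thus layer 2 of every small type $a$ is *functional*:
$$\tilde a(x^0):=\sum_{x^1}a^2(x^0,x^1)\quad\text{is contractible.}\tag{F}$$
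By (G), it is the graph of a function $\prod_{x^0}a^1(x^0)$.

The next lemma uses only the clauses for $\Sigma$, $\Pi$ and $=$.

**Lemma 3.1.** *Given lower layers $\bar w$, there are equivalences*
$$\mathrm{isContr}(A)^\bullet(\bar w)\simeq\prod_{\bar x}\mathrm{isContr}(A^\bullet(\bar x)),\qquad
\mathrm{isEquiv}(f)^\bullet(\bar w)\simeq\prod_{\bar x}\mathrm{isEquiv}(f^\bullet(\bar x)).$$

*Proof.* For the first, by induction on the layer, $\bar w$ shows that the lower layers of $A$ are contractible, with centres $\bar c$. So a product over $\bar x$ is equivalent to its value at $\bar c$. The left side unfolds to
$$\textstyle\sum_{c^\bullet}\prod_{\bar x}\prod_{x^\bullet}\tau_{\bar x}(c^\bullet)=x^\bullet,$$
where $\tau_{\bar x}$ is a transport and hence an equivalence. Both sides are therefore equivalent to $\mathrm{isContr}(A^\bullet(\bar c))$.

For the second, apply the first to the fibres of $f$. The left side then says that $\sum_{x^\bullet}\bar e_*(f^\bullet(\bar x,x^\bullet))=y^\bullet$ is contractible for all $\bar y,y^\bullet,\bar x$ and all lower layers $\bar e$ of $f x=y$. Path induction on $\bar e$ gives the right side. ∎

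**Proposition 3.2.** *Both translations extend to all terms of $\mathsf L$. They commute with substitution and preserve judgmental equality.*

*Proof.* We translate each rule by a fixed expression in the translations of its premises, so substitution is preserved. Variables, pairs, projections, abstractions and applications are translated by the same operations. This preserves $\beta$ and $\eta$.

*Upper identity types.* Put $\mathrm{refl}^\bullet:=\mathrm{refl}$. To translate path induction on $e$ with method $d$, induct successively on the entries of $\bar e$ and on $e^\bullet$, then return $d^\bullet$. The computation rule holds judgmentally.

*Base eliminators.* Suppose $f:\prod_zB(z)$ is defined by a base eliminator. Define $f^\bullet$ by the same eliminator, with motive $z\mapsto B^\bullet(z,\bar f z)$. For $0,+,=,\mathbb N$, and for the points of a quotient, the translated methods have the required types, because $\bar f$ computes judgmentally.

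For the paths of a quotient, first consider any base path $\ell:z=z'$. Paths over $\ell$ in the new motive are equivalent to layer $\bullet$ of the type of paths over $\ell$ in $B$, taken at $\overline{\mathrm{apd}_f\ell}$. This equivalence is defined by induction on $\ell$ to be the identity. So for any candidate $f^\bullet$ it sends $\mathrm{apd}_{f^\bullet}\ell$ to $(\mathrm{apd}_f\ell)^\bullet$.

Now let $\ell$ be a path constructor, $m$ its method, and $\beta:\mathrm{apd}_f\ell=m$ its computation rule. Transport $m^\bullet$ backwards along $\bar\beta$ and apply the inverse equivalence. Use the result as the path method for $f^\bullet$. The computation rule of $f^\bullet$ then supplies $\beta^\bullet$.

*Closure of $V$.* The clauses give small families, so we need only check (F). It is clear for $1$. For a sum or a base product, the type in (F) is equivalent to a sum or product of contractible types. For $t=_au$, induction on the layer-0 path identifies it with $(t^1,t^2)=(u^1,u^2)$, an identity type of the contractible type $\tilde a(t^0)$.

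*Function extensionality.* By Lemma 3.1, the translated axiom follows from function extensionality.

*Univalence.* By Lemma 3.1, we must show that layer $\bullet$ of $\sum_b(a\simeq b)$ is contractible. The lower layers are contractible, so it suffices to check this over the identity equivalence of $a$. By Lemma 3.1 again, the type there is equivalent to
$$\sum_{b^\bullet:V^\bullet(\bar a)}\ \prod_{\bar x}\big(a^\bullet(\bar x)\simeq b^\bullet(\bar x)\big).$$
This is contractible by univalence and function extensionality, since (F) is a proposition invariant under equivalence. ∎

An *algebra* for a signature is an element $N:\mathrm{Alg}^0$. Its sorts take values in $\mathcal U$. Erasing with $V:=\mathcal U'$ gives the following types of $\mathsf T$.

| Translation | $N':\mathrm{Alg}^1(N)$ | $\mathrm{Alg}^2(N,N')$ |
|---|---|---|
| **H** | algebras in $\mathcal U'$ | homomorphisms $N\to N'$ |
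| **S** | displayed algebras over $N$ (motives and methods) | sections (eliminators and computation rules) |

For example, take the signature $X:V,\ c:X\to X$. A displayed algebra consists of $X^1:X^0\to\mathcal U'$ and $c^1:\prod_xX^1(x)\to X^1(c^0x)$. By (G), a section amounts to $s:\prod_xX^1(x)$ with paths $s(c^0x)=c^1(x,sx)$. Section 7.1 compares these notions with those of [KK20].

**Theorem 3.3.** *For every compact signature, one can construct in $\mathsf T$ an algebra $\mathcal I$, with sorts in $\mathcal U$, such that for every universe $\mathcal U'\supseteq\mathcal U$:*

1. *every displayed algebra over $\mathcal I$ with motives in $\mathcal U'$ has a contractible type of sections;*
2. *for every algebra $N$ in $\mathcal U'$, the type of homomorphisms $\mathcal I\to N$ is contractible.*

*Moreover, the algebras in $\mathcal U$ and their homomorphisms are equivalent to the objects and arrows of a category with judgmentally associative and unital composition. This category has colimits over all graphs in $\mathcal U$.*

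Hom-types of categories are not assumed to be sets. The theorem is a schema, with one construction for each signature, uniform in the base parameters.

## 4. Presentations and their colimits

### 4.1 Definitions

Each *presentation*, defined below, has the following data.

* An upper type $\mathrm{Mod}$ with no free upper variables. We put $\mathcal C:=\mathrm{Mod}^0$.
* For a base variable $K:\mathcal C$ and an upper variable $M:\mathrm{Mod}$, a small type $[K,M]$. Its layer 0 is written $\mathcal C(K,M^0)$.
* Base identities $\mathrm{id}:\mathcal C(K,K)$, and composites $gf:[K',M]$ of an upper $g:[K,M]$ with a base $f:\mathcal C(K',K)$.

Layer 0 of composition is a composition on $\mathcal C$, and we shall have
$$(gf)f'\equiv g(ff'),\qquad g\,\mathrm{id}\equiv g,\qquad\mathrm{id}\,f\equiv f.$$
We also write whiskering of paths by juxtaposition.

A *diagram* over a graph $(I,E)$ in $\mathcal U$ consists of base objects $K_i$ and base arrows $d_e:K_i\to K_j$ for $e:E(i,j)$. Its cocones into $M$ form the small type
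$$\sum_{g:\prod_i[K_i,M]}\ \prod_{i,j,e}g_jd_e=g_i.$$
A base cocone $(c,\kappa)$ with vertex $C$ is *universal* if $\mathsf L$ proves that $g\mapsto(gc,g\kappa)$ is an equivalence from $[C,M]$ to this type. By erasure it is then a colimit in $\mathcal C$. Initial objects, coproducts, pushouts and sequential colimits are all special cases.

An object $K$ is *compact* if $\mathcal C(K,-)$ preserves sequential colimits. Since colimits are unique up to isomorphism, this can be checked on any choice of colimits.

Let $a$ be a small type whose only free upper variable is $M$. It is *representable* if we have a compact base object $K$ and an equivalence $[K,M]\simeq a$ in $\mathsf L$. All these data may depend on further base variables.

Presentations are generated by the following three rules.

**Empty.** Take $\mathrm{Mod}:=1$ and $[K,M]:=1$.

**Adding a sort.** Given $P:\mathcal U$ and compact objects $F_p:\mathcal C$ for $p:P$, put
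$$\mathrm{Mod}':=\sum_{M:\mathrm{Mod}}\prod_p([F_p,M]\to V),$$
$$[(K,Y),(M,X)]:=\sum_{g:[K,M]}\ \prod_p\ \prod_{\gamma:\mathcal C(F_p,K)}\ \prod_{y:Y(p,\gamma)}X(p,g\gamma).$$
The last three products are base products, so this type is small. Identities are the evident ones, and
$$(g,g')(f,f'):=\big(gf,\ \lambda p\,\gamma\,y.\ g'(p,f\gamma,f'(p,\gamma,y))\big).$$
This is well typed by the old associativity law. The new laws follow from the old ones and $\eta$.

**Localizing.** Given $P:\mathcal U$ and base arrows $j_p:A_p\to B_p$ between compact objects, put
$$\mathrm{Mod}':=\sum_{M:\mathrm{Mod}}\prod_p\mathrm{isEquiv}\big(j_p^*:[B_p,M]\to[A_p,M]\big),$$
where $j_p^*$ is precomposition. Such $M$ are called *local*. Arrows and composition are inherited.

### 4.2 Colimits

**Proposition 4.1.**

1. *In every presentation, every diagram has a universal cocone.*
2. *Representable types remain representable after adding a sort or localizing.*
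3. *After adding a sort, $\sum_{g:[F_p,M]}X(p,g)$ is representable.*

*Proof.* We use induction on the presentation. The empty case is trivial.

**Adding a sort.** Take a diagram $(K_i,Y_i)$ with arrows $(d_e,d'_e)$. Let $(C,c,\kappa)$ be universal for the $K_i$. The following construction is done for each $p$, which we suppress.

The total spaces $T_i:=\sum_\gamma Y_i(\gamma)$ form a diagram of types, with maps $T_e(\gamma,y):=(d_e\gamma,d'_e(\gamma,y))$. Let $T:\mathcal U$ be its colimit. The maps $(\gamma,y)\mapsto c_i\gamma$ and the paths $\kappa_e\gamma$ define
$$\partial:T\to\mathcal C(F,C).$$
Let $Y(\gamma)$ be the fibre of $\partial$ over $\gamma$.

For a family $W$ over $\mathcal C(F,C)$, let $\mathrm{Lift}(W)$ be the type of the following data: elements $w_i(\gamma,y):W(c_i\gamma)$ for $(\gamma,y):T_i$, and paths from $w_j(T_e(\gamma,y))$ to $w_i(\gamma,y)$ over $\kappa_e\gamma$. Base path induction and quotient induction give
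$$\prod_\gamma(Y(\gamma)\to W(\gamma))\ \simeq\ \prod_{t:T}W(\partial t)\ \simeq\ \mathrm{Lift}(W).\tag{1}$$

A path between arrows $(g,g')$ and $(h,h')$ consists of a path $\alpha:g=h$ and, for each $(\gamma,y)$, a path from $g'(\gamma,y)$ to $h'(\gamma,y)$ over $\alpha\gamma$. Hence, for $g:[C,M]$,
$$\mathrm{Lift}(\lambda\gamma.X(g\gamma))\ \simeq\ \{\text{cocones into }(M,X)\text{ lying over }(gc,g\kappa)\}.\tag{2}$$
This equivalence is the identity on vertex components. On each edge it is defined by path induction on $\kappa_e$ and function extensionality. The same inductions show that it commutes with postcomposition. The equivalence (1) is given by evaluation and the action on paths, so it is natural in $W$.

Apply the erasures of (1) and (2) to the identity map of $Y$, with $g=\mathrm{id}$. This gives a cocone with vertex $(C,Y)$. Its comparison map, from $[(C,Y),(M,X)]$ to cocones, lies over the comparison map for $C$, which is an equivalence. By naturality, on the fibre over $g$ it is the composite of (1) and (2). So the cocone is universal, proving part 1.

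By construction, the projection $\mathcal C'\to\mathcal C$ and the total space functors $(K,Y)\mapsto\sum_\gamma Y(p,\gamma)$ preserve these colimits.

Let $\emptyset$ denote the empty family. Projection is an equivalence $[(K,\emptyset),(M,X)]\simeq[K,M]$. Thus $(K,\emptyset)$ is compact when $K$ is, proving part 2.

For part 3, let
$$G_p:=\big(F_p,\ \lambda q\,\gamma.\ (p,\mathrm{id})=(q,\gamma)\big).$$
By base path induction, $(g,g')\mapsto(g,g'(p,\mathrm{id},\mathrm{refl}))$ is an equivalence
$$[G_p,(M,X)]\simeq\textstyle\sum_gX(p,g).$$
Its erasure commutes judgmentally with postcomposition. So $G_p$ represents a total space functor and is compact.

**Localizing.** We construct a reflection into local objects. Let $J$ be the family consisting of the $j_p$ and their codiagonals $\nabla_p:B_p\sqcup_{A_p}B_p\to B_p$. By the universal property of the pushout, $\nabla_p^*$ is the diagonal of $j_p^*$. So if $M$ is local, $j^*$ is an equivalence for every $j$ in $J$.

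For $K:\mathcal C$, define $\sigma:K\to K^+$ by taking the pushout of
$$K\longleftarrow\coprod_{(j,u)}\operatorname{dom}j\longrightarrow\coprod_{(j,u)}\operatorname{cod}j,$$
where $j$ ranges over $J$ and $u:\mathcal C(\operatorname{dom}j,K)$. The indexing type lies in $\mathcal U$. This construction has two properties.

* (i) For local $M$, the map $\sigma^*:[K^+,M]\to[K,M]$ is an equivalence, being a pullback of a product of equivalences.
* (ii) Each $\sigma u$ has a specified extension along $j$.

Put $K_0:=K$ and $K_{n+1}:=K_n^+$, and let $RK$ be the colimit. For local $M$, the type $[RK,M]$ is the limit of a tower of equivalences, by (i). Therefore precomposition gives an equivalence
$$[RK,M]\simeq[K,M].\tag{3}$$

We show that $RK$ is local. For any object $N$ and any $u:A_p\to N$, let
$$\mathrm{Ext}(u):=\sum_{v:\mathcal C(B_p,N)}vj_p=u.$$
By (ii), $\mathrm{Ext}(\sigma u)$ is inhabited.

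Moreover, $\mathrm{Ext}(u)\to\mathrm{Ext}(\sigma u)$ is weakly constant. Two elements $(v,\alpha)$ and $(v',\alpha')$ give a triple $(v,v',\alpha\cdot\alpha'^{-1})$, and thus an arrow $B_p\sqcup_{A_p}B_p\to N$. By (ii) for $\nabla_p$, the image of this triple under $\sigma$ equals a triple $(w,w,\mathrm{refl})$. This yields $\delta:\sigma v=\sigma v'$ with $\delta j_p=\sigma\alpha\cdot(\sigma\alpha')^{-1}$. That is exactly a path between the two images in $\mathrm{Ext}(\sigma u)$.

Since $A_p$ and $B_p$ are compact, $\mathcal C(B_p,RK)\to\mathcal C(A_p,RK)$ is the colimit of the maps $\mathcal C(B_p,K_n)\to\mathcal C(A_p,K_n)$. Contractibility is a proposition, so it suffices to examine the fibre over the image of some $u:A_p\to K_n$. By (S1), this fibre is the colimit of
$$\mathrm{Ext}(u)\to\mathrm{Ext}(\sigma u)\to\mathrm{Ext}(\sigma\sigma u)\to\cdots.$$
It is inhabited, and it is a proposition by (S2). So $RK$ is local.

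By (3), applying $R$ to the vertex of a universal cocone in $\mathcal C$ gives a universal cocone in $\mathcal C'$. This proves part 1.

By compactness of $A_p$ and $B_p$, a sequential colimit in $\mathcal C$ of local objects is local. It is therefore also their colimit in $\mathcal C'$. Now (3) shows that $RK$ is compact in $\mathcal C'$ whenever $K$ is compact in $\mathcal C$. This proves part 2. ∎

**Lemma 4.2.** *The initial object is compact. Compact objects are closed under pushouts and under coproducts indexed by compact types.*

*Proof.* For such a colimit $Q$, the type $\mathcal C(Q,N)$ is respectively contractible, a pullback, or a product over a compact type, of types $\mathcal C(K,N)$ with $K$ compact. These operations commute with sequential colimits by §2.1.

The identifications are compatible with the cocones obtained by postcomposition. Indeed, precomposition and postcomposition commute judgmentally, and the remaining compatibilities follow by path induction on the paths of the sequential cocone and of the cocone defining $Q$. ∎

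## 5. A Yoneda lemma for definable maps

Fix a presentation and either translation. Translating $[K,M]$, with $K$ a base variable, gives three layers:
$$g^0:\mathcal C(K,M^0),\qquad g^1:[K,M]^1(g^0),\qquad g^2:[K,M]^2(g^0,g^1).$$
The second type depends on $M^1$, and the third also on $M^2$.

Precomposition with a base arrow $f$ is a term of $\mathsf L$, so it acts on each layer. We write this action as $g^i\mapsto g^if$. Since $M^0$ is a base variable, we may substitute it for $K$ after translating. We denote the results by $[M^0,M]^i$.

**Lemma 5.1.** *For $M^0:\mathcal C$, $M^1:\mathrm{Mod}^1(M^0)$ and $h:[M^0,M]^1(\mathrm{id})$, the type*
$$\sum_{M^2:\mathrm{Mod}^2(M^0,M^1)}[M^0,M]^2(\mathrm{id},h)\tag{4}$$
*is contractible. Consequently*
$$\mathrm{Mod}^2(M^0,M^1)\simeq[M^0,M]^1(\mathrm{id}).$$

*Proof.* The second claim follows from the first by summing (4) over $h$: for fixed $M^2$, the sum over $h$ is contractible by (F). We prove the first claim by induction on the presentation. The empty case is trivial.

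*Adding a sort.* Write $M=(N,X)$ and $h=(k,k')$. An element of (4) has two parts. The first is an element $(N^2,\rho)$ of the corresponding type for $N$ and $k$, which is contractible by induction. The second consists of
$$
\begin{aligned}
X^2&:\prod_{p,\gamma}\ \prod_{\gamma^1,\gamma^2}V^2\big(X^0(p,\gamma),X^1(p,\gamma,\gamma^1)\big),\\
\rho'&:\prod_{p,\gamma}\ \prod_{x:X^0(p,\gamma)}X^2(p,\gamma,k\gamma,\rho\gamma)\big(x,k'(p,\gamma,x)\big),
\end{aligned}
$$
where $\gamma,\gamma^1,\gamma^2$ range over the layers of $[F_p,N]$. Here we have used $\mathrm{id}\,\gamma\equiv\gamma$.

By (F), the pairs $(\gamma^1,\gamma^2)$ over $\gamma$ form a contractible type. So giving $X^2$ is equivalent to giving its values at $(k\gamma,\rho\gamma)$. By (G), these values amount to elements
$$s(p,\gamma,x):X^1(p,\gamma,k\gamma)(x).$$
Then $\rho'$ amounts to a homotopy $s\sim k'$. The type of such pairs is contractible.

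*Localizing.* The only new component of (4) is layer 2 of $\prod_p\mathrm{isEquiv}(j_p^*)$. By Lemma 3.1 it is a proposition, so it suffices to inhabit it.

Write $f:a\to b$ for $j_p^*$. The map $f^1(x^0)$ is an equivalence by the locality component of $M^1$, using Lemma 3.1 in the case of **S**. Over it lies the map $\tilde a(x^0)\to\tilde b(f^0x^0)$, which is an equivalence because both types are contractible. Hence $f^2$ is a fibrewise equivalence. Lemma 3.1 now gives the required element. ∎

**Theorem 5.2 (definable Yoneda lemma).** *Let $K,K':\mathcal C$ be base objects, and let $\varphi:[K,M]\to[K',M]$ be a term of $\mathsf L$ whose only free upper variable is $M$. Then there is a base arrow $j:K'\to K$ such that $\mathsf L$ proves*
$$\prod_{h:[K,M]}\varphi(h)=hj.$$

*Proof.* Apply the translation **H** and substitute $M^0:=K$. Layer 1 is the original term $\varphi$. Put $j:=\varphi^0(\mathrm{id}_K)$, which is a base term.

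Given $M$ and $h:[K,M]$, Lemma 5.1 supplies $M^2$ and $\rho:[K,M]^2(\mathrm{id},h)$. We obtain
$$\varphi^2(\mathrm{id},h,\rho):[K',M]^2(j,\varphi(h)),\qquad\rho j:[K',M]^2(j,hj).$$
By (F) for the small type $[K',M]$, it follows that $\varphi(h)=hj$. ∎

The homotopy just constructed is again a term of $\mathsf L$. So the theorem can be applied to later terms built from it. This is how coherence in arbitrarily high dimensions is obtained.

**Corollary 5.3.** *The type $1$ is representable. Representable types are closed under products over compact types, and under pullbacks along any maps of $\mathsf L$ whose only free upper variable is $M$.*

*Proof.* The initial object represents $1$, and a coproduct represents a product. By Theorem 5.2, a cospan of representable types is equivalent to one induced by a span of compact objects. The pushout of that span represents the pullback. All these objects are compact by Lemma 4.2. ∎

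## 6. Proof of the main theorem

A *presentation of a signature* consists of a presentation and an equivalence $e:\mathrm{Mod}\simeq\mathrm{Alg}$ in $\mathsf L$, subject to the following condition. For each sort $X:\prod_p(a_p\to V)$, both
$$a_p\qquad\text{and}\qquad\textstyle\sum_{x:a_p}X(p,x)$$
are representable, uniformly in $p$. Here and below we substitute the components of $e(M)$ for the variables of the signature.

**Lemma 6.1.** *Fix a presentation of a signature. If $a$ is representable and $b$ is admissible over $x:a$, then $\sum_{x:a}b$ is representable. In particular, taking $a=1$, every admissible type over the signature is representable.*

*Proof.* We use induction on the number of type formers in the admissible expression $b$, not counting those inside terms. All pullbacks and products below are representable by Corollary 5.3.

* If $b$ is $1$, the sum is equivalent to $a$.
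* If $b$ is $\sum_{y:b_1}b_2$, apply the induction hypothesis to $b_1$, and then to $b_2$ over $\sum_xb_1$.
* If $b$ is $X(p,t)$, the sum is the pullback of $\sum_yX(p,y)\to a_p$ along $\lambda x.t$. The base term $p$ does not depend on $x$.
* If $b$ is $t=_{b_1}u$, the sum is the pullback of the two maps $a\to\sum_xb_1$ given by $x\mapsto(x,t)$ and $x\mapsto(x,u)$.
* If $b$ is $\prod_{z:Z}b_z$, the sum is the pullback of $\prod_z\sum_xb_z\to\prod_za$ along the diagonal $a\to\prod_za$. ∎

**Proposition 6.2.** *Every compact signature has a presentation.*

*Proof.* We add the declarations one at a time, starting from the empty presentation. Each new equivalence will lie over the old one. So the condition on earlier sorts is preserved, by Proposition 4.1(2).

*A sort $X:\prod_p(a_p\to V)$.* Lemma 6.1 gives compact objects $F_p$ with $[F_p,M]\simeq a_p$. Add a sort using the $F_p$. The induced equivalence
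$$\textstyle\prod_p([F_p,M]\to V)\simeq\prod_p(a_p\to V)$$
extends $e$. The condition on the new sort follows from Proposition 4.1(2) and (3).

*A constructor $c:\prod_p\prod_{x:a_p}b_p$.* By Lemma 6.1, $a_p$ is representable, and there are compact objects $F_p$ with equivalences
$$\epsilon_p:[F_p,M]\simeq\textstyle\sum_{x:a_p}b_p.$$
Add a sort $G$ using the $F_p$. It will be the graph of $c$. In the extended presentation, consider
$$\pi_p:\sum_{g:[F_p,M]}G(p,g)\to a_p,\qquad\pi_p(g,y):=\mathrm{pr}_1(\epsilon_pg).$$
Its domain and codomain are representable by Proposition 4.1. By Theorem 5.2, it is identified with $j_p^*$ for an arrow $j_p$ between compact objects. Localize at the $j_p$.

Over an old model $M$, the new data are equivalent to
$$\sum_G\prod_p\mathrm{isEquiv}(\pi_p)\ \simeq\ \prod_p\prod_{x:a_p}\mathrm{Uniq}(b_p)\ \simeq\ \prod_p\prod_{x:a_p}b_p.$$
For the first equivalence, reindex $G$ along $\epsilon_p$; the fibre of $\pi_p$ over $x$ then becomes $\sum_{y:b_p}G(p,(x,y))$. The second equivalence is (G). This extends $e$.

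*A path between sorts $q:\prod_p\prod_x(b=_Vb')$.* By univalence, $q$ is equivalent to a family of bi-invertible maps. Such a family consists of $f:b\to b'$ and $l,r:b'\to b$, with homotopies $lf\sim\mathrm{id}$ and $fr\sim\mathrm{id}$, all depending on $p$ and $x$. After uncurrying, these are five constructor declarations with admissible types. Apply the previous case five times. ∎

**Proof of Theorem 3.3.** Choose a presentation of the signature, with equivalence $e:\mathrm{Mod}\simeq\mathrm{Alg}$. Let $I:\mathcal C$ be the vertex of a universal cocone for the empty diagram. Thus $\mathsf L$ proves that $[I,M]$ is contractible. Define
$$\mathcal I:=e^0(I):\mathrm{Alg}^0.$$

Fix either translation. The maps $e^1(I)$ and $e^2(I,M^1)$ are equivalences, by Proposition 3.2 and Lemma 3.1. So to prove that $\mathrm{Alg}^2(\mathcal I,N)$ is contractible for all $N:\mathrm{Alg}^1(\mathcal I)$, it suffices to prove that $\mathrm{Mod}^2(I,M^1)$ is contractible for all $M^1$.

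By Lemma 5.1, the latter type is equivalent to $[I,M]^1(\mathrm{id})$. For **H** this is $[I,M]$, which is contractible. For **S**, translate the proof that $[I,M]$ is contractible, put $M^0:=I$, and apply Lemma 3.1. Erasing with $V:=\mathcal U'$ gives statements 1 and 2.

Finally, $e^0$ is an equivalence $\mathcal C\simeq\mathrm{Alg}^0$. For **H**, the erasures of $e^2$ and Lemma 5.1 identify homomorphisms $e^0K\to e^0K'$ with $\mathcal C(K,K')$. Composition in $\mathcal C$ is judgmentally associative and unital, and $\mathcal C$ has the stated colimits by Proposition 4.1. ∎

## 7. Comparison and consequences

### 7.1 The signatures of Kaposi and Kovács

A signature of [KK20] can be read in $\mathsf L$ directly. Its universe becomes $V$, its function and identity types become ours, and its propositional computation rule for $J$ becomes reflexivity.

External types cannot depend on inductive variables. So the external parameters of each declaration can be moved to the front, and both groups of parameters can be collected into tuples. The small types in declarations are applied sorts, identity types, and the "infinitary" products of their rule (7). Hence their signature is isomorphic to a compact signature whenever the domains in rule (7) are compact. This holds in particular when that rule is not used.

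Their homomorphisms and sections use functions where we use graphs, and contract the resulting singleton types. This gives equivalent notions, for the following reason. Triples of layers form an inverse diagram model of type theory with univalent universes [Sh15]. Both translations interpret the theory of signatures in this model, and both are standard in layer 0. Their interpretations of the signature universe are equivalent by (G), compatibly with decoding.

In either interpretation, a function type comes with an application map that is an equivalence onto the dependent product. An identity type is a reflexive family with contractible based total spaces. By Lemma 3.1 these properties are checked in each layer, where they follow by contracting singletons. By univalence they determine the type formers uniquely, and the type of pairs consisting of $J$ and its computation rule is then contractible. The two interpretations are therefore equal as structures in the model, and assign equivalent triples to every signature.

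### 7.2 Judgmental computation on generators

**Proposition 7.1.** *Suppose a compact signature begins with $X:V$ and $\eta:A\to X$, for a base type $A:\mathcal U$. Then $\mathcal I$ and its eliminator $s$ can be chosen so that $s(\eta\,a)\equiv\eta^1(a)$, where $\eta^1$ is the method for $\eta$.*

*Proof.* Let $(X,\eta,\dots)$ be the algebra from Theorem 3.3. Let $X'$ be the mapping cylinder of $\eta$, that is, the graph quotient of $A+X$ with an edge from each $a$ to $\eta(a)$. Let $\eta':A\to X'$ be the inclusion. By univalence $(X,\eta)=(X',\eta')$. Transporting the remaining components gives an algebra $(X',\eta',\dots)$ with the same properties.

Given a displayed algebra, take a section, beginning with $s$ and $\beta_a:s(\eta'a)=\eta^1(a)$. Define $s'$ by quotient induction. Use $\eta^1$ on $A$, use $s$ on $X$, and on edges use the action of $s$ corrected by $\beta_a^{-1}$. Then $s'(\eta'a)\equiv\eta^1(a)$.

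Quotient induction gives a homotopy $s\sim s'$ that is $\beta$ on $A$ and reflexivity on $X$. Hence $(s,\beta)=(s',\mathrm{refl})$. Transport the rest of the section along this path. ∎

Applied to the example in §2.3, this recovers in $\mathsf T$ the main theorem of [vD16], including its universe level and judgmental computation rule.

### 7.3 Examples

Lemma 4.2, applied to the presentation with a single unindexed sort, shows that spheres are compact, uniformly in their dimension. So Theorem 3.3 covers the hub-and-spoke definition of the $n$-truncation for variable $n$. It also covers localizations at families of maps between compact types. Beyond these known cases, it constructs the following in $\mathsf T$.

* **Untruncated HITs with recursive point, path and higher path constructors.** An example is the type freely generated by a type $A$, a binary operation, an associator and a pentagon. Any finite list of further coherence cells may be added.
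* **All finitary inductive-inductive types**, without UIP and with arbitrary types as parameters. They satisfy the full induction principle, in which motives for later sorts depend on motives for earlier ones.
* **All finitary quotient inductive-inductive types**, since set truncation is itself a finitary constructor. These include the intrinsically typed syntax of dependent type theory [AK16].

All these types consequently exist in every model of $\mathsf T$, and its universes are closed under them.
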